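\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PC}{\mathbf{PC}}
\newcommand{\BC}{\mathbf{BC}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Shear Modulus Estimation from One Displacement Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

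\begin{document}
\maketitle

\begin{abstract}
We study the elasticity equation
$$
\dv\big(\mu(\nabla u+\nabla u^T)\big)-\nabla p+\omega^2\rho u=0
$$
on a Lipschitz domain $D\subset\R^3$. The displacement $u$ is measured, while the shear modulus $\mu$ and the pressure $p$ are both unknown. Earlier uniqueness and stability results for this problem use two or more displacement fields. We prove that one is enough. For every smooth medium, compressible or not, and every $u$ in an open dense set of solutions, $u$ determines $\mu$ among all bounded measurable moduli, up to a constant factor if $\omega=0$. No boundary information is needed. For $\omega>0$, $D'\Subset D$ and competing moduli $\tilde\mu$ with bounded Lipschitz norm,
$$
\|\mu-\tilde\mu\|_{L_2(D')}\le C\|u-\tilde u\|_{H^2(D)}.
$$
H\"older estimates hold when $\tilde\mu$ is only bounded in $L_\infty(D)\cap H^s(D)$, for any $s>0$.
\end{abstract}

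\section{Introduction}

Let $D\subset\R^3$ be a bounded, connected Lipschitz domain, and write $\e(u):=\nabla u+\nabla u^T$. The displacement $u$ and pressure $p$ of an isotropic elastic body vibrating at frequency $\omega\ge0$ satisfy
\begin{align}
\dv\big(\mu\e(u)-pI\big)+\omega^2\rho u&=0\quad\hbox{on } D,\label{mom}\\
\dv u+\kappa p&=0\quad\hbox{on } D.\label{con}
\end{align}
We assume that $\mu>0$, $\rho>0$ and $\kappa\ge0$ are real $C^\infty$ functions near $\overline D$. If $\kappa>0$, this is the Lam\'e system with $\lambda=1/\kappa$. If $\kappa\equiv0$, it is the incompressible system used for soft tissue. We denote by $\cS$ the space of all $u\in C^\infty(\overline D)^3$ which solve \eqref{mom}--\eqref{con} for some smooth $p$. It is closed, since $u$ determines $\nabla p$ and $\kappa p$. Choosing $u\in\cS$ amounts to choosing how the boundary is excited.

In magnetic resonance elastography \cite{Mu}, one knows $\omega$ and $\rho$, measures $u$ inside $D$, and seeks $\mu$. Neither the pressure nor the boundary forces are measured. The question treated here is whether a single field $u$ determines $\mu$, and whether it does so stably. We call
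$$
(\tilde\mu,\tilde u,\tilde p)\in L_\infty(D)\times H^1(D)^3\times L_2(D)
$$
a \emph{competitor} if it satisfies \eqref{mom} in the sense of distributions. We do not impose \eqref{con} on competitors, so $\kappa$ need not be known. Throughout, we use the notation
$$
\delta:=\mu-\tilde\mu,\qquad q:=p-\tilde p,\qquad E:=u-\tilde u,\qquad \e:=\e(u),\qquad T:=\delta\e-qI.
$$
Subtracting the two equations gives
\begin{equation}\label{diff}
\dv T=-\dv\big(\tilde\mu\e(E)\big)-\omega^2\rho E\quad\hbox{on } D.
\end{equation}

Three simple observations limit what can be true. First, if $\omega=0$, then $\mu$ and $p$ may be multiplied by a common constant. We therefore measure errors by
$$
[\delta]_{D'}:=\min_{z\in\cN}\|\delta-z\|_{L_2(D')},\qquad
\cN:=\begin{cases}\{0\},&\omega>0,\\ \R\mu,&\omega=0.\end{cases}
$$
Second, some fields, such as a linearly polarized plane wave, are shared by an infinite dimensional family of moduli, see \S\ref{s:ex}. Third, if we eliminate $q$ by taking the curl of \eqref{diff}, the resulting operator on $\delta$ has principal symbol
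\begin{equation}\label{sigma}
\sigma(x,\xi):=\xi\times\e(x)\xi .
\end{equation}
This vanishes at the eigenvectors of $\e(x)$. Thus the problem with one field is not elliptic at any point.

The existing theory avoids these difficulties by using more data. In the plane, one field leaves arbitrary functions undetermined \cite{BB}, and two fields leave finitely many constants \cite{BG}. In three dimensions, Albocher, Barbone, Oberai and Harari \cite{ABOH} showed that one static field may again leave arbitrary functions undetermined, while two independent fields leave at most five constants. Ammari, Waters and Zhang \cite{AWZ} and Gimperlein and Waters \cite{GW} proved Lipschitz estimates for the incompressible system. In three dimensions they use two fields subject to an ellipticity hypothesis; see also \cite{WS} for the linearized problem. Both Lam\'e parameters are recovered from two nondegenerate fields in \cite{BBIM}, and from several specially constructed fields in \cite{Lai}. Results for one field are available in other settings, for instance when $\lambda$ is known \cite{DFRV}, or when a wave front is observed in time \cite{MY}. To our knowledge, it has remained open whether one static or time harmonic field can determine a general smooth $\mu$ when $p$ is unknown.

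Our starting point is the method of Bonito, Cohen, DeVore, Petrova and Welper \cite{BCDPW} for the scalar equation $-\dv(a\nabla u_a)=f$; a related test function appears in \cite{Al}. They test the difference of two equations with $\frac{a-b}{a}u_a$, the unknown difference times a known function. The derivatives of $a-b$ then combine into a divergence, and a weighted $L_2$ norm of $a-b$ remains. A positivity condition removes the weight, and mollification lowers the smoothness required of the coefficients.

The literal analogue $\frac\delta\mu u$ fails in \eqref{diff}, because the pressure leaves a term $qu\cdot\nabla(\delta/\mu)$. We test instead with $TY$, the unknown \emph{matrix} times a vector field $Y$ of our choice. The derivatives of both $\delta$ and $q$ then combine into a divergence. We show that $Y$ can be chosen to make the weight positive under a bracket condition on \eqref{sigma}. This carries control of $(\delta,q)$, with no loss, from the boundary or from any small ball to the rest of $D$. A separate local argument supplies the control on one ball.

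Our main result is the combination of Theorems \ref{t:main} and \ref{t:gen}. For every medium as above there is an open dense set of $u\in\cS$ such that each competitor with $\tilde u=u$ has $\mu-\tilde\mu\in\cN$. For these $u$ and every $D'\Subset D$,
\begin{equation}\label{lip}
[\mu-\tilde\mu]_{D'}\le C\big(1+\|\tilde\mu\|_{W^{1,\infty}(D)}\big)\|u-\tilde u\|_{H^2(D)}.
\end{equation}
For the rougher classes $\cA_s:=\{\tilde\mu:\ \|\tilde\mu\|_{L_\infty(D)}+\|\tilde\mu\|_{H^s(D)}\le M\}$, we have
\begin{equation}\label{hol}
[\mu-\tilde\mu]_{D'}\le C\|u-\tilde u\|_{H^1(D)}^{\frac{s}{s+1}},\qquad \tilde\mu\in\cA_s,\quad 0<s\le1.
\end{equation}
A random excitation produces such a field with probability one. If the boundary traction is also known, then one field determines both Lam\'e parameters (Corollary \ref{c:lame}).

The weighted estimate is proved in \S\ref{s:basic}, and the weight is removed in \S\ref{s:pos}. In \S\ref{s:int} we prove \eqref{lip} and \eqref{hol} for a class of admissible fields, and in \S\ref{s:gen} we show that these fields are generic. In \S\ref{s:ex} we give an explicit admissible field. We also show there that exceptional fields exist, and that $H^2$ cannot be replaced by $H^1$ in \eqref{lip}.

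The following questions are not answered here.
\begin{itemize}
\item[(i)] Our competitors may be discontinuous, but the true medium is smooth. What happens when both are rough?
\item[(ii)] Does \eqref{lip} hold with $D'=D$, and what is the weakest Sobolev norm allowed on its right side?
\item[(iii)] Viscoelastic media have complex moduli, for which $T^2$ has no sign. Does \eqref{lip} remain true for them?
\end{itemize}

\section{Basic estimates}\label{s:basic}

We fix $u\in\cS$ and extend it to a smooth, compactly supported field on $\R^3$. Constants may depend on $D$, $\omega$, the true medium and $u$. We set
$$
g:=\dv\e,\qquad b:=\dv(\e^2)-2\e g .
$$
To each $Y\in C_c^\infty(\R^3)^3$ we associate the weight
\begin{equation}\label{weight}
w_Y:=\min_{\alpha^2+\beta^2=1}\Big\{(\alpha\e-\beta I)^2:\nabla Y+\alpha^2\,b\cdot Y\Big\}-|Y| .
\end{equation}
It is continuous, vanishes outside $\supp Y$, and satisfies
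\begin{equation}\label{super}
w_{Y+Y'}\ge w_Y+w_{Y'},\qquad w_{cY}=cw_Y,\quad c\ge0 .
\end{equation}

\begin{theorem}\label{t:weighted}
Let $\delta,q$ be any real functions that are smooth near $\supp Y$, and let $F:=\dv(\delta\e-qI)$. Then
\begin{equation}\label{west}
\int w_Y\,(\delta^2+q^2)\le\int(1+|\e|^2)\,|Y|\,|F|^2 .
\end{equation}
\end{theorem}

\begin{proof}
With $T=\delta\e-qI$, we have $T^2=\delta^2\e^2-2\delta q\e+q^2I$ and $F=\e\nabla\delta-\nabla q+\delta g$. Hence
$$
\dv(T^2)=2T(\e\nabla\delta-\nabla q)+\delta^2\dv(\e^2)-2\delta q\,g=2TF+\delta^2b .
$$
We multiply by $Y$ and integrate by parts. Since $T$ is symmetric,
$$
\int\big(T^2:\nabla Y+\delta^2\,b\cdot Y\big)=-2\int F\cdot TY .
$$
The integrand on the left is at least $(w_Y+|Y|)(\delta^2+q^2)$. On the right,
$$
2|F\cdot TY|\le2|Y||F|(1+|\e|^2)^{1/2}(\delta^2+q^2)^{1/2}\le|Y|(\delta^2+q^2)+(1+|\e|^2)|Y||F|^2 .
$$
The terms $|Y|(\delta^2+q^2)$ cancel, and \eqref{west} follows.
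\end{proof}

We shall apply \eqref{west} to rough functions through a form of the commutator lemma of Friedrichs \cite{Fr}. Let $f_t:=f*\eta_t$, where $\eta_t$ is a standard mollifier supported in $\{|y|\le t\}$. No smoothness of $q$ is needed, because $q$ enters $T$ with a constant coefficient.

\begin{lemma}\label{l:moll}
Let $\delta,q\in L_2(\R^3)$, $T=\delta\e-qI$, and let $G\subset\R^3$ be open. Then
$$
\|\delta-\delta_t\|_{L_2(G)}+\|\dv(\delta_t\e-q_tI)-(\dv T)_t\|_{L_2(G)}\le C\,\Omega_G(t),
$$
where $\Omega_G(t):=\sup_{|y|\le t}\|\delta(\cdot-y)-\delta\|_{L_2(G)}+t\|\delta\|_{L_2(G)}$. Moreover, $\Omega_G(t)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
Only the second norm needs an argument. Since $\int(\e(x)-\e(x-y))\nabla\eta_t(y)\,dy=-g_t(x)$, the function inside it equals
$$
(\delta_t-\delta)g+\delta(g-g_t)+\int\big(\delta(x-y)-\delta(x)\big)\big(\e(x)-\e(x-y)\big)\nabla\eta_t(y)\,dy .
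$$
Now use $|g-g_t|\le Ct$, $|\e(x)-\e(x-y)|\le Ct$ and $\|\nabla\eta_t\|_{L_1}\le C/t$.
\end{proof}

\section{Removing the weight in Theorem \ref{t:weighted}}\label{s:pos}

Estimate \eqref{west} is useful only where $w_Y$ is positive. This leads to the following counterpart of the positivity condition in \cite{BCDPW}.

\begin{definition}[Positivity Condition]
Let $X\subset\R^3$ be open and let $\Gamma\subset X$ be relatively closed. The condition $\PC(X,\Gamma)$ holds if for every compact $\Gamma_0\subset\Gamma$ there is $Y\in C_c^\infty(X)^3$ with $w_Y\ge0$ on $\Gamma$ and $w_Y\ge1$ on $\Gamma_0$.
\end{definition}

We first show what this gives when the boundary forces are known. A competitor has \emph{the same traction} as $(\mu,u,p)$ if
\begin{equation}\label{trac}
\int_D\big(T+\tilde\mu\e(E)\big):\nabla v=\omega^2\int_D\rho E\cdot v,\qquad v\in H^1(D)^3 .
\end{equation}

\begin{theorem}\label{t:trac}
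Assume $\PC(\R^3,\overline D)$, and consider a competitor with the same traction. If $\tilde u=u$, then $\tilde\mu=\mu$ and $\tilde p=p$. If $\tilde\mu\in\cA_s$ with $0<s<1/2$, then
$$
\|\mu-\tilde\mu\|_{L_2(D)}+\|p-\tilde p\|_{L_2(D)}\le C\Big(\|E\|_{H^1(D)}^{\frac s{s+1}}+\|E\|_{H^1(D)}\Big),
$$
where $C$ depends on the competitor only through $s$ and $M$.
\end{theorem}

\begin{proof}
Extend $\delta$, $q$, $\tilde\mu\e(E)$ and $\rho E$ by zero. By \eqref{trac}, equation \eqref{diff} then holds on $\R^3$. Hence $\|(\dv T)_t\|_{L_2(\R^3)}\le Ct^{-1}\|E\|_{H^1(D)}$ for $t\le1$. After doubling $Y$, we have $w_Y\ge1$ on a neighborhood of $\overline D$. This neighborhood contains the supports of $\delta_t$ and $q_t$ for all $t$ up to some $t_0\le1$. Theorem \ref{t:weighted} and Lemma \ref{l:moll} give
\begin{equation}\label{bal}
\|\delta\|_{L_2(D)}\le C\big(t^{-1}\|E\|_{H^1(D)}+\Omega_{\R^3}(t)\big),\qquad 0<t\le t_0 .
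\end{equation}
If $E=0$, we let $t\to0$ and obtain $\delta=0$. For $s<1/2$, extension by zero is bounded on $H^s$, so $\Omega_{\R^3}(t)\le Ct^s$ when $\tilde\mu\in\cA_s$. We take $t=\|E\|_{H^1(D)}^{1/(s+1)}$ if this is at most $t_0$. Otherwise the bound for $\delta$ follows from $\|\delta\|_{L_2(D)}\le C$.

Finally, let $v$ be the gradient of the Newtonian potential of $q$, so that $\dv v=q$ and $\|v\|_{H^1(D)}\le C\|q\|_{L_2(D)}$. Then \eqref{trac} gives $\|q\|_{L_2(D)}\le C(\|\delta\|_{L_2(D)}+\|E\|_{H^1(D)})$.
\end{proof}

\subsection{The bracket condition $\BC$}

Suppose that a fixed vector $\xi\ne0$ is not an eigenvector of $\e$ at any point of $\overline D$. Then $\PC(\R^3,\overline D)$ holds, with $Y$ a multiple of $\exp(\tau x\cdot\xi)\xi$ near $\overline D$ and $\tau$ large. In a general medium there need not be such a vector, and we use a condition on Poisson brackets $\{f,h\}:=\nabla_\xi f\cdot\nabla_xh-\nabla_xf\cdot\nabla_\xi h$.

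\begin{definition}[Bracket Condition]
The condition $\BC$ holds at $x$ if, for every $\xi\ne0$, one of the components $\sigma_1,\sigma_2,\sigma_3$ of \eqref{sigma}, or one of their iterated Poisson brackets, is nonzero at $(x,\xi)$.
\end{definition}

Let $K$ be relatively closed in an open set $X$. An \emph{exterior normal} of $K$ is a pair $(x_0,\xi)$ with $x_0\in K$, $\xi\neq0$ and $\xi\cdot(x-x_0)\le C|x-x_0|^2$ for all $x\in K$ near $x_0$. We need the following theorem, which goes back to Bony's extension of Holmgren's theorem.

\begin{result}[{see \cite[Theorem 8.5.9 and Corollary 8.5.10]{H}}]\label{r:bony}
If two smooth real functions on $X\times(\R^3\setminus\{0\})$ vanish at all exterior normals of $K$, then so does their Poisson bracket.
\end{result}

\begin{theorem}\label{t:pc}
Let $X$ be open and connected, and let $\Gamma\ne X$ be relatively closed in $X$. If $\BC$ holds at every point of $\Gamma$, then $\PC(X,\Gamma)$ holds.
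\end{theorem}

\begin{proof}
Let $\cC$ be the set of $Y\in C_c^\infty(X)^3$ with $w_Y\ge0$ on $\Gamma$. By \eqref{super}, it is a convex cone. The set
$$
K:=\{x\in\Gamma:\ w_Y(x)=0\ \hbox{ for all } Y\in\cC\}
$$
is relatively closed in $X$. By \eqref{super} and a finite covering,
\begin{equation}\label{cover}
\hbox{for each compact } Z\subset\Gamma\setminus K \hbox{ there is } Y\in\cC \hbox{ with } w_Y\ge1 \hbox{ on } Z.
\end{equation}
It is therefore enough to prove that $K$ is empty.

We claim that $\sigma$ vanishes at every exterior normal $(x_0,\xi)$ of $K$. Suppose that it does not. Let $B_r$ be the open ball of radius $r$ about $x_0$, and set
$$
\psi(x):=\xi\cdot(x-x_0)-A|x-x_0|^2+r^2/2 .
$$
We take $A$ large and then $r$ small, so that $\overline B_{2r}\subset X$ and
\begin{equation}\label{psi}
\psi(x)\le r^2/2-|x-x_0|^2,\qquad x\in K\cap\overline B_{2r} .
$$
Since $\xi$ and $\e(x_0)\xi$ are linearly independent, we may also assume that
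$$
|(\alpha\e-\beta I)\nabla\psi|^2\ge c>0\quad\hbox{on } B_r,\qquad \alpha^2+\beta^2=1 .
$$
Let $\theta(t):=\exp(-\tau/t)$ for $t>0$ and $\theta(t):=0$ for $t\le0$. Choose $\chi\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$, and set $Y_0:=\chi\,\theta(\psi)\nabla\psi$. On $B_r$ we have $\nabla Y_0=\theta'(\psi)\nabla\psi\otimes\nabla\psi+\theta(\psi)\nabla^2\psi$. Thus, for $\tau$ large,
$$
w_{Y_0}\ge\theta(\psi)\big(c\tau\psi^{-2}-C\big)>0\quad\hbox{on } B_r\cap\{\psi>0\}.
$$
In particular, $w_{Y_0}(x_0)>0$. Also $w_{Y_0}=0$ where $\psi\le0$ and outside $B_{2r}$. So, within $\Gamma$, the weight $w_{Y_0}$ can be negative only on the compact set
$$
Z:=\Gamma\cap(\overline B_{2r}\setminus B_r)\cap\{\psi\ge0\}.
$$
By \eqref{psi}, $Z$ does not meet $K$. Let $Y_1$ be given by \eqref{cover}. For $N$ large, $Y_0+NY_1$ belongs to $\cC$ and has positive weight at $x_0$. This contradicts $x_0\in K$ and proves the claim.

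By Result \ref{r:bony}, all iterated brackets of the $\sigma_j$ also vanish at the exterior normals of $K$. In view of $\BC$, the set $K$ has no exterior normal. If $K$ were nonempty, it would have a boundary point in $X$, because $X$ is connected and $K\ne X$. Take $y\in X\setminus K$ close to that point, and let $x_0\in K$ be nearest to $y$. Then $(x_0,y-x_0)$ is an exterior normal, a contradiction.
\end{proof}

\section{Estimates without boundary data}\label{s:int}

Theorem \ref{t:pc} also applies with $X=D$ and $\Gamma=D\setminus B$, for any ball $B\subset D$. To dispense with boundary data, we therefore only need to control $\delta$ on one ball.

\subsection{A local estimate}

We differentiate the overdetermined system \eqref{diff} to produce an additional equation. This is the classical method of prolongation. Define
$$
P\delta=P_u\delta:=\curl\dv(\delta\e),\qquad R\delta:=\dv(\e P\delta),\qquad \cM\delta:=(P\delta,R\delta).
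$$
Replacing $\partial_j$ by $\xi_j$, the full symbol of $P$ is $\sigma+\curl_x(\e\xi)+\xi\times g+\curl g$. Since $\e\xi\cdot\sigma=0$, the third order terms of $R$ cancel. Thus $R$ has order two. Using $\e\xi\cdot(\xi\times g)=-g\cdot\sigma$, we find that its principal symbol is
$$
r(x,\xi)=\e\xi\cdot\curl_x(\e\xi)+\e:\nabla_x\sigma .
$$
At a given point, choose positively oriented axes $e_1,e_2,e_3$ in which $\e={\rm diag}(\ell_1,\ell_2,\ell_3)$. At that point,
\begin{equation}\label{sdiag}
\sigma=\big((\ell_3-\ell_2)\xi_2\xi_3,\ (\ell_1-\ell_3)\xi_1\xi_3,\ (\ell_2-\ell_1)\xi_1\xi_2\big).
\end{equation}
Since $\sigma(x,e_3)=(-\e_{23},\e_{13},0)$ for all $x$, we also have
\begin{equation}\label{twist}
r(x,e_3)=(\ell_3-\ell_1)\partial_1\e_{23}-(\ell_3-\ell_2)\partial_2\e_{13}=\{\sigma_2,\sigma_1\}(x,e_3).
\end{equation}

We call $x$ a \emph{twisted point} if $\e(x)$ has three distinct eigenvalues and $r(x,\xi)\neq0$ for each eigenvector $\xi$. This is an open condition, and by \eqref{twist} it implies $\BC$ at $x$. It has a geometric meaning. If $n$ is the unit eigenvector field with $n(x)=e_3$, then $\partial_in_j=\partial_i\e_{j3}/(\ell_3-\ell_j)$ at $x$ for $j=1,2$. Therefore
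\begin{equation}\label{hel}
r(x,e_3)=(\ell_3-\ell_1)(\ell_3-\ell_2)\,n\cdot\curl n .
\end{equation}

\begin{result}[Ne\v cas, see \cite{AG}]\label{r:necas}
Let $B$ be a ball and $k\ge0$ an integer. For $f\in H^{-k}(B)$,
$$
\|f\|_{H^{-k}(B)}\le C\big(\|\nabla f\|_{H^{-k-1}(B)}+\|f\|_{H^{-k-1}(B)}\big).
$$
If $f\in L_2(B)$ has mean zero, then $\|f\|_{L_2(B)}\le C\|\nabla f\|_{H^{-1}(B)}$.
\end{result}

\begin{lemma}\label{l:local}
Let $B$ be an open ball whose closure consists of twisted points. Then the space $N_B:=\{z\in L_2(B):Pz=0\}$ is finite dimensional and is contained in $C^\infty(B)$. Moreover,
\begin{equation}\label{local}
\min_{z\in N_B}\|\delta-z\|_{L_2(B)}\le C\|\cM\delta\|_{H^{-2}(B)},\qquad\delta\in L_2(B).
\end{equation}
\end{lemma}

\begin{proof}
At a twisted point, \eqref{sdiag} shows that the products $\xi_i\sigma_j$ span all cubic monomials other than the pure cubes. Modulo these monomials, $\xi_ir(x,\xi)$ equals $r(x,e_i)\xi_i^3$. Hence
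\begin{equation}\label{span}
\hbox{the forms } \xi_i\sigma_j(x,\xi) \hbox{ and } \xi_ir(x,\xi) \hbox{ span all cubic forms in } \xi .
\end{equation}
A smooth family of surjective matrices has a smooth right inverse. So, for $|\alpha|=3$,
\begin{equation}\label{third}
\partial^\alpha\delta=A_\alpha\cM\delta+A'_\alpha\delta,
\end{equation}
where $A_\alpha$ and $A'_\alpha$ have orders one and two, with smooth coefficients on $\overline B$. Three applications of Result \ref{r:necas} give
$$
\|\delta\|_{L_2(B)}\le C\big(\|\nabla^3\delta\|_{H^{-3}(B)}+\|\delta\|_{H^{-1}(B)}\big)\le C\big(\|\cM\delta\|_{H^{-2}(B)}+\|\delta\|_{H^{-1}(B)}\big).
$$
The embedding $L_2(B)\subset H^{-1}(B)$ is compact. Thus $\cM:L_2(B)\to H^{-2}(B)^4$ has closed range and its kernel $N_B$ is finite dimensional, which gives \eqref{local}. If $z\in N_B$ lies in $H^k_{\rm loc}(B)$, then \eqref{third} puts it in $H^{k+1}_{\rm loc}(B)$. So $z$ is smooth.
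\end{proof}

\subsection{Uniqueness and stability}

By \eqref{mom},
\begin{equation}\label{Pmu}
P\mu=-\omega^2\curl(\rho u),
\end{equation}
so that $\cN\subset N_B$ for every $u\in\cS$.

\begin{definition}[Admissibility]
A field $u\in\cS$ is admissible if $\BC$ holds on $\overline D$ and there is a ball $B\Subset D$ whose closure consists of twisted points and for which $N_B=\cN$.
\end{definition}

\begin{theorem}\label{t:main}
Let $u$ be admissible, let $D'\Subset D$ be open, and let $(\tilde\mu,\tilde u,\tilde p)$ be a competitor.
\begin{itemize}
\item[\rm(i)] If $\tilde u=u$, then $\mu-\tilde\mu\in\cN$ on $D$.
\item[\rm(ii)] If $\tilde\mu\in W^{1,\infty}(D)$ and $\tilde u\in H^2(D)^3$, then \eqref{lip} holds, with $C$ independent of the competitor.
\item[\rm(iii)] If $\tilde\mu\in\cA_s$ with $0<s\le1$, then \eqref{hol} holds, with $C$ depending on the competitor only through $s$ and $M$.
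\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{t:pc}, there is $Y\in C_c^\infty(D)^3$ with $w_Y\ge0$ on $D\setminus B$ and $w_Y\ge1$ on $\overline{D'}\setminus B$. Choose an open set $G\Subset D$ containing $\overline{D'}\cup\overline B\cup\supp Y$. We first prove that all smooth functions $\delta,q$ on $\overline G$ satisfy
\begin{equation}\label{apriori}
[\delta]_{D'}\le C\|F\|_{L_2(G)},\qquad F:=\dv(\delta\e-qI).
\end{equation}
We have $\cM\delta=(\curl F,\dv(\e\curl F))$, so the right side of \eqref{local} is at most $C\|F\|_{L_2(B)}$. Neither side of \eqref{apriori} changes if we replace $(\delta,q)$ by $(\delta-c\mu,\,q-cp-c')$, with $c\mu\in\cN$ and $c'\in\R$. Since $N_B=\cN$, we may thus assume that $\|\delta\|_{L_2(B)}\le C\|F\|_{L_2(B)}$ and that $q$ has mean zero on $B$. From $\nabla q=\dv(\delta\e)-F$ and Result \ref{r:necas}, we get $\|q\|_{L_2(B)}\le C\|F\|_{L_2(B)}$. Theorem \ref{t:weighted} now yields
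$$
\int_{D'\setminus B}\delta^2\le C\int_G|F|^2+\|w_Y\|_{L_\infty(B)}\int_B(\delta^2+q^2)\le C\int_G|F|^2 ,
$$
and \eqref{apriori} follows.

Now let $\delta,q$ come from a competitor. Extend them by zero, and apply \eqref{apriori} to $\delta_t,q_t$ with $t<\min\{1,\dist(G,\partial D)\}$. By Lemma \ref{l:moll},
$$
[\delta]_{D'}\le C\big(\|(\dv T)_t\|_{L_2(G)}+\Omega_G(t)\big).
$$
Letting $t\to0$ and using \eqref{diff} proves (ii). It also proves (i), since $D'$ is arbitrary. Under the assumptions of (iii), the right side is at most $C(t^{-1}\|E\|_{H^1(D)}+t^s)$, and we choose $t$ as after \eqref{bal}.
\end{proof}

\section{Generic displacement fields}\label{s:gen}

By a \emph{random field} we mean a series $u=\sum_{j\ge1}s_ju_j$ that converges almost surely in $\cS$, where the $u_j$ have dense span in $\cS$ and the $s_j$ are independent real random variables with Lebesgue densities. For instance, suppose that $D$ is smooth and the Dirichlet problem is well posed. Then the $u_j$ may be the solutions for a fixed complete system of smooth boundary values, with zero flux if $\kappa\equiv0$. Such an excitation requires no knowledge of $\mu$.

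\begin{theorem}\label{t:gen}
The admissible fields form an open dense subset of $\cS$. Every random field is admissible with probability one.
\end{theorem}

Let $J_k(x)$ be the space of Taylor polynomials of degree $k$ at $x\in\overline D$ of the elements of $\cS$. It is spanned by the Taylor polynomials of finitely many $u_j$. By conditioning on the other coefficients, we see that the Taylor polynomial of a random field has an absolutely continuous law on $J_k(x)$.

\subsection{Solutions with prescribed leading terms}

The next lemma is a form of the Runge property, proved by the duality argument of Lax and Malgrange \cite{Lax,Mal}. Runge approximation was used to obtain generic nondegeneracy in hybrid imaging in \cite{AC,Alb}.

\begin{lemma}\label{l:runge}
Let $x_0\in\overline D$ and $k\ge1$. Let $v_k$ and $\pi_{k-1}$ be homogeneous polynomials of degrees $k$ and $k-1$ such that
\begin{equation}\label{frozen}
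\mu(x_0)\dv\e(v_k)=\nabla\pi_{k-1},\qquad \dv v_k+\kappa(x_0)\pi_{k-1}=0 .
\end{equation}
Then there is $v\in\cS$ with $v(x)=v_k(x-x_0)+O(|x-x_0|^{k+1})$. In particular, this holds whenever $\Delta v_k=0$ and $\dv v_k=0$.
\end{lemma}

\begin{proof}
Take $x_0=0$. Place $\overline D$ in a large flat torus $\T$, and extend the coefficients smoothly, keeping their signs. Let $\cL(u,p)$ denote the left sides of \eqref{mom}--\eqref{con}. This operator is formally self-adjoint. It is elliptic in the sense of Douglis and Nirenberg, because $\mu>0$ and $1+2\mu\kappa>0$. Hence it is hypoelliptic, its kernel $N$ on $\T$ is finite dimensional, and its range, on smooth functions or on distributions, is the annihilator of $N$; see \cite[\S19.5]{H}.

Let $U=(u,p)$ be a local solution. Inserting \eqref{con} into \eqref{mom} bounds $|\Delta u|$ by $C(|U|+|\nabla U|)$. The divergence of \eqref{mom} reads
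$$
2\mu\Delta\dv u-\Delta p+2\nabla\mu\cdot(\Delta u+\nabla\dv u)+\nabla^2\mu:\e(u)+\omega^2\dv(\rho u)=0 .
$$
With \eqref{con}, this gives the same bound for $(1+2\mu\kappa)|\Delta p|$. Thus $|\Delta U|\le C(|U|+|\nabla U|)$. By Aronszajn's theorem \cite{Ar}, a solution on a connected open set which vanishes on a ball is identically zero.

Next, we construct a formal solution. Let $\cL_0$ be the constant coefficient operator in \eqref{frozen}, and write $\mu_0=\mu(0)$, $\kappa_0=\kappa(0)$. Then
$$
\cL_0(v,\mu_0\dv v)=\big(\mu_0\Delta v,\,(1+\mu_0\kappa_0)\dv v\big),\qquad
\cL_0(\nabla\phi,2\mu_0\Delta\phi)=\big(0,\,(1+2\mu_0\kappa_0)\Delta\phi\big).
$$
Since $\Delta$ is surjective on polynomials, $\cL_0$ maps homogeneous pairs of degrees $(m,m-1)$ onto those of degrees $(m-2,m-1)$, for each $m\ge2$. Starting from $(v_k,\pi_{k-1})$, we can therefore cancel the errors successively for $m=k+1,k+2,\dots$. Borel's lemma gives a smooth pair $V$ on $\T$ with these leading terms such that $\cL V$ vanishes to infinite order at $0$.

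Let $\Lambda$ be a linear functional of the Taylor polynomial of degree $k$ of the displacement, and suppose that $\Lambda$ vanishes on $J_k(0)$. It remains to show that $\Lambda(V)=0$. View $\Lambda$ as a distribution supported at $0$. It annihilates $N$, so $\Lambda=\cL W$ for some distribution $W$. Let $O:=\T\setminus\overline D$. If $\phi\in C_c^\infty(O)^4$ is orthogonal to $N$, then $\phi=\cL U$ for a smooth $U$, which solves the system on $D$. Hence $\langle W,\phi\rangle=\Lambda(U)=0$. It follows that $W$ agrees on $O$ with an element of $N$, which we subtract from $W$. By unique continuation on $\T\setminus\{0\}$, $W$ is then supported at $0$. Therefore $\Lambda(V)=\langle W,\cL V\rangle=0$.
\end{proof}

\subsection{The condition $\BC$ is generic}

\begin{lemma}\label{l:bc}
With probability one, a random field satisfies $\BC$ at every point of $\overline D$.
\end{lemma}

\begin{proof}
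Let $D_N$ be the set of $x\in\overline D$ at which the Taylor polynomials of $u_1,\dots,u_N$ span $J_7(x)$. These sets cover $\overline D$. They are $\sigma$-compact, by semicontinuity of rank, so the events below are measurable. Fix $N$ and condition on the $s_j$ with $j>N$. The field is then an affine function $u_s$ of $s\in\R^N$, and we extend its $N+1$ terms smoothly beyond $\overline D$. Let $Z$ be the set of $(s,x,\xi)\in\R^N\times D_N\times S^2$ at which the $\sigma_j$ and all their iterated brackets vanish. We must show that the projection of $Z$ to $\R^N$ has measure zero.

Consider first the pairs $(s,x)\in\R^N\times D_N$ at which $\e(u_s)(x)$ is a multiple of $I$. This imposes five equations. Their differentials in $s$ are independent, by Lemma \ref{l:runge} applied to linear fields with trace zero. So these pairs lie locally in manifolds of dimension $N+3-5$, and their projection has measure zero.

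At any other point of $Z$, we choose coordinates with $x=0$, $\xi=e_3$ and $\e(0)={\rm diag}(\ell_1,\ell_2,\ell_3)$, where $\ell_1\ne\ell_3$. In these coordinates, define
$$
\Phi_1:=\{\sigma_2,\sigma_1\},\qquad\Phi_{m+1}:=\{\sigma_2,\Phi_m\}.
$$
These functions of $(s,x,\xi)$ vanish on $Z$. The function $\Phi_m$ involves derivatives of $\e$ of order at most $m$. Those of order $m+1$ in $\Phi_{m+1}$ arise only from $\nabla_\xi\sigma_2\cdot\nabla_x\Phi_m$. By \eqref{sdiag}, $\nabla_\xi\sigma_2(0,e_3)=(\ell_1-\ell_3)e_1$. Induction from \eqref{twist} therefore gives
$$
\Phi_m(0,e_3)=(\ell_1-\ell_3)^{m-1}\Big((\ell_3-\ell_1)\partial_1^m\e_{23}-(\ell_3-\ell_2)\partial_1^{m-1}\partial_2\e_{13}\Big)+\cdots,
$$
where the omitted terms contain only derivatives of $\e$ of order less than $m$.

For $1\le m\le6$, Lemma \ref{l:runge} and the definition of $D_N$ give a combination $v^{(m)}$ of $u_1,\dots,u_N$ with leading term ${\rm Im}(x_1+ix_3)^{m+1}e_2$. This leading term has $\e_{13}=0$ and $\partial_1^m\e_{23}=(m+1)!$. Adding a multiple of $v^{(m)}$ to $u_s$ thus changes $\Phi_m(0,e_3)$ at a nonzero rate, and leaves $\Phi_j(0,e_3)$ unchanged for $j<m$. Hence the differentials in $s$ of $\Phi_1,\dots,\Phi_6$ are independent. Near the chosen point, $Z$ lies in a manifold of dimension $N+5-6$, whose projection has measure zero. Countably many such neighborhoods suffice.
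\end{proof}

\subsection{The condition $N_B=\cN$ is generic}

\begin{lemma}\label{l:kernel}
Fix $x_0\in D$. With probability one, a random field has the following properties.
\begin{itemize}
\item[\rm(i)] The point $x_0$ is twisted, and $\curl(\rho u)(x_0)\neq0$.
\item[\rm(ii)] Every smooth solution of $P_uz=0$ near $x_0$ satisfies $\nabla(z/\mu)(x_0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $x_0=0$ and write $J_k=J_k(0)$. Apply Lemma \ref{l:runge} to linear fields with trace zero. It shows that the discriminant of $\e(0)$ and $|\curl(\rho u)(0)|^2$ are nonzero polynomials on $J_1$. So both are almost surely nonzero. Now fix the Taylor polynomial of degree one, with $\e(0)$ having distinct eigenvalues, and use principal axes. By \eqref{twist}, $r(0,e_3)$ is an affine function on the corresponding fiber of $J_2$. It is not constant, as the field $v_2=x_1x_3e_2$ shows. The same holds for $e_1$ and $e_2$, and (i) follows from Fubini's theorem.

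We prove (ii) by counting dimensions. Consider the pairs $(u,z)$, with $u\in\cS$ and $z$ smooth near $0$, such that
\begin{equation}\label{bad}
0\hbox{ is twisted},\qquad n:=\nabla(z/\mu)(0)\neq0,\qquad P_uz=O(|x|^{15}).
\end{equation}
These are semialgebraic conditions on the Taylor polynomials of degree $17$ of $u$ and $z$. For $2\le k\le17$, let $\Sigma_k\subset J_k\times\R^{10}$ be obtained from such pairs by recording the Taylor polynomial of $u$ of degree $k$ and that of $z$ of degree two. By the Tarski--Seidenberg theorem, $\Sigma_k$ is semialgebraic. Let $V_k$ be the kernel of the truncation $J_k\to J_{k-1}$.

\medskip\noindent
{\bf Claim.} For $6\le k\le16$, each fiber of $\Sigma_k\to\Sigma_{k-1}$ lies in a translate of a proper subspace of $V_k$.
\medskip

Let $(u,z)$ and $(u',z')$ satisfy \eqref{bad} and have the same image in $\Sigma_{k-1}$. Then
$$
v:=u-u'=v_k+O(|x|^{k+1}),\quad v_k\in V_k,\qquad\gamma:=z-z'=O(|x|^3).
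$$
Let $\pi$ be a pressure for $v$, and let $h:=z'/\mu$. By \eqref{mom},
$$
\dv(z'\e(v))=\mu\e(v)\nabla h+h\nabla\pi-\omega^2h\rho v,\qquad
\nabla\pi=\mu(0)\dv\e(v_k)+O(|x|^{k-1}).
$$
Taking the curl of the first equation, we get $P_vz'=Q+O(|x|^{k-1})$, where
$$
Q:=\mu(0)\Big(\curl\big(\e(v_k)n\big)+n\times\dv\e(v_k)\Big)
$$
is homogeneous of degree $k-2$. Also $P_u\gamma+P_vz'=P_uz-P_{u'}z'=O(|x|^{15})$, and $k-1\le15$. With $\e_0:=\e(u)(0)$, the operators $P$ and $R$ of the field $u$ therefore satisfy
\begin{equation}\label{PR}
P\gamma=-Q+O(|x|^{k-1}),\qquad R\gamma=-\dv(\e_0Q)+O(|x|^{k-2}).
\end{equation}

Suppose that the first nonzero Taylor term $\gamma_m$ of $\gamma$ has degree $m\le k-2$. The terms of degree $m-2$ in \eqref{PR} give $\sigma(0,\partial)\gamma_m=0$ and $r(0,\partial)\gamma_m=0$. By \eqref{span}, all third derivatives of $\gamma_m$ vanish, which is impossible since $m\ge3$. So $\gamma=\gamma_{k-1}+O(|x|^k)$, where $\gamma_{k-1}$ may be zero. The terms of degree $k-3$ in \eqref{PR} now give
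$$
\sigma(0,\partial)\gamma_{k-1}=0,\qquad r(0,\partial)\gamma_{k-1}=-\dv(\e_0Q).
$$
In the principal axes of $\e_0$, the first equation and \eqref{sdiag} show that $\gamma_{k-1}$ is a combination of the powers $x_i^{k-1}$. The second then implies
\begin{equation}\label{lin}
\dv(\e_0Q)\in{\rm span}\{x_1^{k-3},x_2^{k-3},x_3^{k-3}\}.
\end{equation}
This is a linear condition on $v_k$. It depends only on $\e_0$ and $n$, which are fixed on the fiber.

To see that \eqref{lin} defines a proper subspace, take $v_k=x\times\nabla H$, with $H$ a homogeneous harmonic polynomial of degree $k$. This field is harmonic and divergence free, so it lies in $V_k$ by Lemma \ref{l:runge}. Since $\curl v_k=-(k+1)\nabla H$ and $\curl(\e(v_k)n)=(n\cdot\nabla)\curl v_k$, we find
$$
\dv(\e_0Q)=-(k+1)\mu(0)\,(n\cdot\nabla)(\e_0:\nabla^2H).
$$
This polynomial is harmonic. For $k\ge6$, the only harmonic polynomial in the span in \eqref{lin} is zero. Let $\zeta=(\cos t,\sin t,i)$. Both $n\cdot\zeta$ and $\e_0\zeta\cdot\zeta$ are nonzero trigonometric polynomials, so their product is nonzero for some $t$. For this $t$, condition \eqref{lin} fails when $H$ is one of the real and imaginary parts of $(\zeta\cdot x)^k$. The claim is proved.

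The dimension of a semialgebraic set is at most the dimension of its projection plus the largest dimension of a fiber, see \cite{BCR}. The claim applies to eleven values of $k$, so
$$
\dim\Sigma_{17}\le\dim J_{17}+10-11 .
$$
Thus the projection of $\Sigma_{17}$ to $J_{17}$ has measure zero. Together with (i), this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Almost surely, $\BC$ holds on $\overline D$ and the conclusions of Lemma \ref{l:kernel} hold at all rational points of $D$. Choose a ball $B\Subset D$ whose closure consists of twisted points. Any $z\in N_B$ is smooth, and $\nabla(z/\mu)$ vanishes on a dense subset of $B$. So $z=c\mu$. If $\omega>0$, then \eqref{Pmu} forces $c=0$. Hence the field is admissible.

Given $u_1\in\cS$, complete it to a sequence with dense span. Take $s_1$ uniform on a short interval about $1$, and the other $s_j$ uniform on sufficiently rapidly shrinking intervals about $0$. The resulting random field lies in any prescribed neighborhood of $u_1$. This proves density.

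Finally, let $u$ be admissible and let $u'\in\cS$ be close to $u$. By compactness of $\overline D\times S^2$, finitely many brackets suffice in $\BC$, so $u'$ satisfies $\BC$. The points of $\overline B$ remain twisted. The operator $\cM'$ of $u'$ is close to $\cM$ in norm from $L_2(B)$ to $H^{-2}(B)^4$. If $\cM'z=0$ and $z$ is orthogonal to $\cN$ in $L_2(B)$, then \eqref{local} gives
$$
\|z\|_{L_2(B)}\le C\|(\cM-\cM')z\|_{H^{-2}(B)}\le\tfrac12\|z\|_{L_2(B)} .
$$
So the kernel of $\cM'$, which contains $\cN$, equals $\cN$, and $u'$ is admissible.
\end{proof}

\begin{corollary}\label{c:lame}
Let $\kappa=1/\lambda>0$. With probability one, a random field $u$ has the following property. If Lam\'e parameters $\tilde\lambda,\tilde\mu\in L_\infty(D)$ admit the same displacement $u$ with the same traction, then $\tilde\lambda=\lambda$ and $\tilde\mu=\mu$ a.e.
\end{corollary}

\begin{proof}
Lemma \ref{l:bc} and Theorems \ref{t:pc} and \ref{t:trac} give $\tilde\mu=\mu$ and $\tilde\lambda\dv u=\lambda\dv u$. Fix $x_0\in D$. Lemma \ref{l:runge}, with $v_1=x$ and $\pi_0=-3/\kappa(x_0)$, shows that $\dv u(x_0)\neq0$ almost surely. By Fubini's theorem, almost surely $\dv u\ne0$ a.e. on $D$.
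\end{proof}

\section{Examples and limitations}\label{s:ex}

\subsection{Plane shear waves}

Let $\mu=\rho=\omega=1$ and $\kappa\equiv0$. The linearly polarized wave $u=(\sin x_3,0,0)$ solves \eqref{mom}--\eqref{con} with $p=0$. For odd $k\ge1$ and $|\alpha|<1/k$, it also solves the system with
$$
\tilde\mu=1+\alpha\sin(kx_1)\frac{\cos(kx_3)}{\cos x_3},\qquad\tilde p=\alpha\cos(kx_1)\sin(kx_3),
$$
and $\tilde\mu$ is smooth and positive. So Theorem \ref{t:main} cannot hold for every $u$. Knowing the traction does not remove all exceptions either. For $\omega=0$, the field $u=x$ produces the same stress in all media with the same constant value of $2\mu+3\lambda$.

A change of polarization restores uniqueness and stability.

\begin{proposition}
For $\mu=\rho=\omega=1$, the circularly polarized wave $u=(\sin x_3,-\cos x_3,0)$ is admissible on every $D$.
\end{proposition}

\begin{proof}
Let $a:=(\cos x_3,\sin x_3,0)$ and $a':=\partial_3a$. Then $\e=a\otimes e_3+e_3\otimes a$. Its eigenvalues are $\pm1$ and $0$, with unit eigenvectors $(a\pm e_3)/\sqrt2$ and $a'$. Since $\curl a=-a$ and $\curl a'=-a'$, formula \eqref{hel} shows that every point is twisted. In particular, $\BC$ holds.

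Let $z\in N_B$ for a ball $B$. Then $\dv(z\e)=\nabla q$ for a smooth real function $q$. With the commuting operators $X_1:=a\cdot\nabla$ and $X_2:=a'\cdot\nabla$, this reads
$$
X_1q=\partial_3z,\qquad X_2q=z,\qquad\partial_3q=X_1z .
$$
Since $[\partial_3,X_2]=-X_1$, we obtain $\partial_3q=X_1X_2q$ and $(X_1X_2^2-2X_1)q=0$. Let $\mathcal I$ be the ideal of complex polynomials in $X_1,X_2$ that annihilate $q$. The relation $\partial_3q=X_1X_2q$ shows that $\mathcal I$ is invariant under $[\partial_3,\cdot\,]$. For $W:=X_1+iX_2$, we have $[\partial_3,W]=-iW$ and
$$
-8(X_1X_2^2-2X_1)=W^3+(8W-W^2\overline W)+(8\overline W-W\overline W^2)+\overline W^3 .
$$
The four summands are eigenvectors of $[\partial_3,\cdot\,]$ with distinct eigenvalues, so each belongs to $\mathcal I$. Modulo $\mathcal I$, we get $64W\equiv8W^2\overline W\equiv W^3\overline W^2\equiv0$. Hence $z={\rm Im}(Wq)=0$.
\end{proof}

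\subsection{The norm on the data}

\begin{proposition}
Let $\omega=0$ and $\kappa\equiv0$, and let $D'\Subset D$ be open and nonempty. There is no $u\in\cS$ for which \eqref{lip} holds with $H^1(D)$ in place of $H^2(D)$.
\end{proposition}

\begin{proof}
Choose coordinates with $0\in D'$ and $\e(0)e_3=\ell_3e_3$, and set $A:=\e(0)-\ell_3I$. Let $0\le\chi\le1$ be a nonzero smooth function supported in a ball of radius $r$ about $0$, contained in $D'$. For large $\tau$, let $\delta:=\tau^{-1}\chi\cos(\tau x_3)$. The moduli $\tilde\mu=\mu-\delta$ are then uniformly positive and uniformly Lipschitz. Let $\tilde u$ solve the incompressible system with modulus $\tilde\mu$ and the boundary values of $u$.

We test \eqref{diff} with the divergence free field $E\in H_0^1(D)^3$. By Korn's inequality,
$$
\|E\|_{H^1(D)}\le C\|\dv(\delta(\e-\ell_3I))\|_{H^{-1}(D)}\le Cr\|\delta\|_{L_2(D)}+C\|\dv(\delta A)\|_{H^{-1}(D)} .
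$$
Since $Ae_3=0$, we have $\tau\dv(\delta A)=\cos(\tau x_3)A\nabla\chi$, which tends to zero in $H^{-1}(D)$ as $\tau\to\infty$. Also $\tau\delta$ tends weakly to zero, so $\tau[\delta]_{D'}\to\|\chi\|_{L_2(D)}/\sqrt2$. Therefore
$$
\limsup_{\tau\to\infty}\frac{\|E\|_{H^1(D)}}{[\delta]_{D'}}\le Cr,
$$
and $r$ can be taken arbitrarily small.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alb} G. S. Alberti, Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems, Inverse Problems 38 (2022).

\bibitem{AC} G. S. Alberti and Y. Capdeboscq, Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging, Int. Math. Res. Not. (2022).

\bibitem{ABOH} U. Albocher, P. E. Barbone, A. A. Oberai and I. Harari, Uniqueness of inverse problems of isotropic incompressible three-dimensional elasticity, J. Mech. Phys. Solids 73 (2014).

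\bibitem{Al} G. Alessandrini, An identification problem for an elliptic equation in two variables, Ann. Mat. Pura Appl. 145 (1986).

\bibitem{AWZ} H. Ammari, A. Waters and H. Zhang, Stability analysis for magnetic resonance elastography, J. Math. Anal. Appl. 430 (2015).

\bibitem{AG} C. Amrouche and V. Girault, Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension, Czechoslovak Math. J. 44 (1994).

\bibitem{Ar} N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957).

\bibitem{BBIM} G. Bal, C. Bellis, S. Imperiale and F. Monard, Reconstruction of constitutive parameters in isotropic linear elasticity from noisy full-field measurements, Inverse Problems 30 (2014).

\bibitem{BB} P. E. Barbone and J. C. Bamber, Quantitative elasticity imaging: what can and cannot be inferred from strain images, Phys. Med. Biol. 47 (2002).

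\bibitem{BG} P. E. Barbone and N. H. Gokhale, Elastic modulus imaging: on the uniqueness and nonuniqueness of the elastography inverse problem in two dimensions, Inverse Problems 20 (2004).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BCDPW} A. Bonito, A. Cohen, R. DeVore, G. Petrova and G. Welper, Diffusion coefficients estimation for elliptic partial differential equations, SIAM J. Math. Anal. 49 (2017).

\bibitem{DFRV} G. Di Fazio, E. Francini, F. Raciti and S. Vessella, Stable determination of a Lam\'e coefficient by one internal measurement of displacement, 2017.

\bibitem{Fr} K. O. Friedrichs, The identity of weak and strong extensions of differential operators, Trans. Amer. Math. Soc. 55 (1944).

\bibitem{GW} H. Gimperlein and A. Waters, Stability analysis in magnetic resonance elastography II, J. Math. Anal. Appl. 434 (2016).

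\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators}, vols. I and III, Springer, 1983 and 1985.

\bibitem{Lai} R.-Y. Lai, Uniqueness and stability of Lam\'e parameters in elastography, J. Spectr. Theory 4 (2014).

\bibitem{Lax} P. D. Lax, A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations, Comm. Pure Appl. Math. 9 (1956).

\bibitem{Mal} B. Malgrange, Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution, Ann. Inst. Fourier 6 (1956).

\bibitem{MY} J. R. McLaughlin and J.-R. Yoon, Unique identifiability of elastic parameters from time-dependent interior displacement measurement, Inverse Problems 20 (2004).

\bibitem{Mu} R. Muthupillai, D. J. Lomas, P. J. Rossman, J. F. Greenleaf, A. Manduca and R. L. Ehman, Magnetic resonance elastography by direct visualization of propagating acoustic strain waves, Science 269 (1995).

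\bibitem{WS} T. Widlak and O. Scherzer, Stability in the linearized problem of quantitative elastography, Inverse Problems 31 (2015).

\end{thebibliography}
\end{document}
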